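\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lsin}{\operatorname{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\f}{\mathbf{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Identifying Bergman space functions from skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Bergman space of every convex domain, other than the plane and the half-planes, by an exact formula involving derivatives on the support of the Laplacian of the distance to the boundary. For a polygon this set is the medial axis, and for a square we recover a theorem of Hartmann and Orsoni. For general convex domains the medial axis does not suffice, even up to constants. We also obtain an exact formula on a union of segments in an arbitrary planar domain, and discuss what one diagonal of the square can detect.
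\end{abstract}

\section{Introduction}

A sampling theorem computes the norm of a holomorphic function from its behavior on a small set, and it usually applies to functions already known to be in the space. When all the derivatives are available one may ask for more: the data should also decide whether such a function exists. The model result is due to Aikawa, Hayashi and Saitoh \cite{AHS}. On the sector $S=\{x+iy:|y|<x\}$ they proved
\begin{equation}\tag{AHS}
\int_S|f|^2dA=\sum_{n=0}^\infty\frac{2^n}{(2n+1)!}\int_0^\infty x^{2n+1}|f^{(n)}(x)|^2dx,
\end{equation}
and showed that a smooth function on $(0,\infty)$ for which the series converges extends to the Bergman space $A^2(S)$. Other sectors, Szeg\H{o} spaces and some tube domains are treated in \cite{AHSb,AHOS}; see also the survey \cite{Sa}.

The square $D=\{x+iy:|x-1/2|+|y|<1/2\}$ is of special interest, because $A^2(D)$ is the reachable space of the heat equation on $(0,1)$ with $L^2$ boundary controls \cite{HO21} (see \cite{Gl} for a recent quantitative version). In \cite{HO26}, Hartmann and Orsoni reproved (AHS) by applying Parseval's formula on inscribed disks, and obtained
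\begin{equation}\label{square}
\int_D|f|^2dA=\sum_{v}\sum_{n=0}^\infty\frac{2^n}{(2n+1)!}\int_{[v,1/2]}|z-v|^{2n+1}|f^{(n)}(z)|^2|dz|,
\end{equation}
where $v$ runs through the vertices of $D$. They also proved the extension statement for smooth functions on the two diagonals whose derivatives match at the center. Their proof of \eqref{square} adds up four explicit angles with the help of the symmetries of $D$.

Our purpose is to show that no symmetry is needed, and that the boundary need not be polygonal. Let $\Omega\ne\C$ be a convex domain. The function $r=\dist(\cdot,\partial\Omega)$ is concave on $\Omega$, so that
$$\mu=-\Delta r$$
is a positive Radon measure on $\Omega$. We call its support $\Sigma\subset\Omega$ the \emph{skeleton} of $\Omega$. It contains the \emph{medial axis} $M$, the set of points having at least two nearest boundary points. If $\Omega$ is a polygon, then $\Sigma=M$ is a finite tree of segments. On the segment equidistant from two sides with unit inner normals $\lambda,\lambda'$, the measure $\mu$ is $|\lambda-\lambda'|$ times arc length. Curved parts of $\partial\Omega$ produce mass outside $M$; in the unit disk, $d\mu=dA/|z|$.

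The data will be described as follows. A \emph{jet} on a set $E\subset\C$ is a sequence $\f=(f_n)_{n\ge0}$ of continuous functions on $E$ such that
$$f_n(b)-f_n(a)=\int_\Gamma f_{n+1}(z)\,dz$$
for every $n$ and every rectifiable simple arc $\Gamma\subset E$ from $a$ to $b$. No analyticity is assumed: a jet on an interval is just the sequence of derivatives of a $\mathcal C^\infty$-function. The jet of a holomorphic function $f$ is $(f^{(n)})_{n\ge0}$. For a jet on $\Sigma$ we set
$$H_\Omega(\f)=\sum_{n=0}^\infty\frac{4^n}{(2n+1)!}\int_\Sigma r^{2n+1}|f_n|^2d\mu .$$
Here is our main result.

\begin{thm*}
Let $\Omega$ be a convex domain which is neither $\C$ nor a half-plane. For every $f\in\Hol(\Omega)$ we have
\begin{equation}\label{main}
\int_\Omega|f|^2dA=\sum_{n=0}^\infty\frac{4^n}{(2n+1)!}\int_\Sigma r^{2n+1}|f^{(n)}|^2d\mu ,
\end{equation}
both sides being possibly infinite. Moreover, every jet $\f$ on $\Sigma$ with $H_\Omega(\f)<\infty$ is the jet of a unique function in $A^2(\Omega)$.
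\end{thm*}

Half-planes have to be excluded, since $\mu=0$ there. Convexity is exactly the condition under which $-\Delta r\ge0$ in a planar domain \cite{AK}.

On a half-diagonal of $D$ we have $r=|z-v|/\sqrt2$ and $d\mu=\sqrt2\,|dz|$, so \eqref{main} reduces to \eqref{square}. The matching condition of \cite{HO26} is the continuity of the $f_n$ at $1/2$. In the same way $\Omega=S$ gives (AHS). For a triangle, or any polygon circumscribed about a circle with center $o$, with angle $\theta_v$ at the vertex $v$, we get
$$\int_\Omega|f|^2dA=\sum_v\sin\theta_v\sum_{n=0}^\infty\frac{(2\sin(\theta_v/2))^{2n}}{(2n+1)!}\int_{[v,o]}|z-v|^{2n+1}|f^{(n)}(z)|^2|dz| .$$

To discuss optimality, we call \emph{(AHS)-type sum carried by $E$} any expression
$$Q(f)=\sum_{n=0}^\infty\int_E|f^{(n)}|^2d\nu_n,$$
where the $\nu_n$ are arbitrary positive Borel measures on $E$. We prove the following complements.
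\begin{enumerate}
\item On bounded convex domains, \eqref{main} extends to all weights $r^\alpha$, $\alpha>-1$, to the Hardy norm, and to harmonic functions in $\R^d$ (Proposition \ref{weighted}).
\item It is asked in \cite{HO26} whether membership in $A^2(D)$ can be decided on $(0,1)$ alone, and certain weights are ruled out there. No (AHS)-type sum at all can do this. There is nevertheless an exact criterion on $(0,1)$, in which $d/dx$ is replaced by another first order operator (Propositions \ref{nogo} and \ref{lemniscate}).
\item For a convex polygon, \eqref{main} is the only exact formula carried by a compact null set with connected complement (Proposition \ref{unique}).
\item The medial axis cannot replace $\Sigma$ in general. There is a bounded convex domain on which no (AHS)-type sum carried by $\overline M\cap\Omega$ is even comparable to the square of the Bergman norm (Theorem \ref{counter}).
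\item Every domain $\Omega\subsetneq\C$, convex or not, has an exact formula with the extension property on a locally finite union of segments. For a polygon the union is finite (Corollary \ref{alldomains}).
\end{enumerate}

The identity comes from a telescoping series. Each term is produced by an integration by parts against $-\Delta r$, a device familiar from Hardy inequalities (see e.g.\ \cite{BFT}). For a convex polyhedron, the measure $r\,d\mu$ in the term $n=0$ is Gustafsson's \emph{mother body} \cite{Gu}, which reproduces the integrals of harmonic functions. The uniqueness in item 3 is modeled on his uniqueness theorem. For the extension statement we continue the jet analytically along curves, and the main work is to find enough curves in $\Sigma$ without any regularity of $\partial\Omega$.

Section 2 contains the proof of \eqref{main} and item 1. Section 3 deals with item 2, and Section 4 with items 3 and 4. In Section 5 we complete the proof of the theorem and deduce item 5.

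Concerning notation, $dA$ is area measure, $\Hm^k$ is Hausdorff measure, $\|\cdot\|$ is the Bergman norm, $D(c,\rho)$ is an open disk, $\D=D(0,1)$ and $D_c=D(c,r(c))$. We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of the variables under consideration.

\section{The Aikawa-Hayashi-Saitoh formula on convex domains}

We begin with bounded domains, where the dimension plays no role. For a complex harmonic function $u$ on an open subset of $\R^d$, put
$$G_n=\Delta^n|u|^2=2^n\sum_{j_1,\dots,j_n}|\partial_{j_1}\cdots\partial_{j_n}u|^2\ge0 .$$
If $d=2$ and $u=f$ is holomorphic, then $G_n=4^n|f^{(n)}|^2$.

\begin{prop}\label{weighted}
Let $\Omega\subset\R^d$ be a bounded convex domain, $r=\dist(\cdot,\partial\Omega)$ and $\mu=-\Delta r$. For every harmonic function $u$ on $\Omega$ and every $\alpha>-1$,
\begin{equation}\label{alpha}
\int_\Omega|u|^2r^\alpha dx=\sum_{n=0}^\infty\frac{\Gamma(\alpha+1)}{\Gamma(2n+2+\alpha)}\int_\Omega r^{2n+1+\alpha}G_n\,d\mu .
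\end{equation}
Furthermore,
\begin{equation}\label{hardy}
\operatorname*{ess\,sup}_{t>0}\int_{\{r=t\}}|u|^2d\Hm^{d-1}=\sum_{n=0}^\infty\frac1{(2n)!}\int_\Omega r^{2n}G_n\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Fix $s>0$ and let $\tau=(r-s)_+$. This is a Lipschitz function with compact support in $\Omega$. By mollification, $\int\psi\,d\mu=\int\nabla\psi\cdot\nabla r\,dx$ for all such functions $\psi$. Since $|\nabla r|=1$ almost everywhere, we get for $G\in\mathcal C^\infty(\Omega)$
\begin{align}
\int\frac{\tau^{2n+1}}{(2n+1)!}G\,d\mu
&=\int_{\{r>s\}}\frac{\tau^{2n}}{(2n)!}G\,dx+\int\nabla\Big(\frac{\tau^{2n+2}}{(2n+2)!}\Big)\cdot\nabla G\,dx\notag\\
&=\int_{\{r>s\}}\frac{\tau^{2n}}{(2n)!}G\,dx-\int\frac{\tau^{2n+2}}{(2n+2)!}\Delta G\,dx.\label{parts}
\end{align}
For $G=G_n$ the last line is $I_n-I_{n+1}$, where $I_n=\frac1{(2n)!}\int_{\{r>s\}}\tau^{2n}G_n\,dx$.

Let us check that $I_n\to0$. Expanding $u$ in spherical harmonics about $c$, we see that the mean of $|u|^2$ on the sphere $|x-c|=\rho$ is a power series in $\rho$, convergent for $\rho<r(c)$. By Pizzetti's formula this series is
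$$\sum_{n=0}^\infty\frac{G_n(c)\rho^{2n}}{4^n\,n!\,(d/2)_n},\qquad (a)_n=a(a+1)\cdots(a+n-1).$$
Its terms are nonnegative. For $r(c)>s$ take $\rho=r(c)-s/2$. As $r$ is bounded, $\tau(c)\le q\rho$ with $q<1$ independent of $c$. Using $(2n)!=4^nn!\,(1/2)_n$ we find
$$\frac{\tau(c)^{2n}}{(2n)!}G_n(c)\le q^{2n}\frac{(d/2)_n}{(1/2)_n}\max_{\{r\ge s/2\}}|u|^2 .$$
The quotient grows polynomially in $n$, so $I_n\to0$. Summing \eqref{parts} now gives
\begin{equation}\label{level}
\int_{\{r>s\}}|u|^2dx=\sum_{n=0}^\infty\frac1{(2n+1)!}\int(r-s)_+^{2n+1}G_n\,d\mu,\qquad s>0 .
\end{equation}
By the coarea formula and Tonelli's theorem, the two sides are the integrals over $(s,\infty)$ of
$$X(t)=\int_{\{r=t\}}|u|^2d\Hm^{d-1}\quad\text{and}\quad Y(t)=\sum_{n=0}^\infty\frac1{(2n)!}\int_{\{r>t\}}(r-t)^{2n}G_n\,d\mu .$$
These integrals are finite, so $X=Y$ almost everywhere. Integrating against $t^\alpha dt$ and evaluating a beta integral yields \eqref{alpha}. Finally $Y(t)$ increases to the right hand side of \eqref{hardy} as $t\downarrow0$.
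\end{proof}

We return to the plane. If $\Omega$ is convex and is neither $\C$ nor a half-plane, it has two supporting lines with distinct unit inner normals $\lambda,\lambda'$. Since $r$ is at most the average of the distances to these lines,
\begin{equation}\label{growth}
r(c)\le\kappa|c|+C\quad(c\in\Omega),\qquad\kappa=|\lambda+\lambda'|/2<1 .
\end{equation}

\begin{proof}[Proof of \eqref{main}]
For bounded $\Omega$ this is \eqref{alpha} with $\alpha=0$. For unbounded $\Omega$ we use the form of Parseval's formula on which \cite{HO26} is based:
$$\sum_{n=0}^\infty\frac{4^n\rho^{2n+1}}{(2n+1)!}|f^{(n)}(c)|^2=\frac1{2\pi}\int_{D(c,\rho)}\frac{|f(z)|^2\,dA(z)}{\sqrt{\rho^2-|z-c|^2}} .$$
It follows from $\int_0^1t^{2n+1}(1-t^2)^{-1/2}dt=4^n(n!)^2/(2n+1)!$. Thus the right hand side of \eqref{main} equals $\int_\Omega|f|^2k_\Omega\,dA$, where
$$k_\Omega(z)=\frac1{2\pi}\int_{\{c\,:\,z\in D_c\}}\frac{d\mu(c)}{\sqrt{r(c)^2-|z-c|^2}},$$
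and it suffices to prove that $k_\Omega=1$ almost everywhere in $\Omega$.

If $\Omega$ is bounded, \eqref{main} shows that $k_\Omega$ is integrable. By polarization, $\int_\Omega z^j\bar z^l(k_\Omega-1)\,dA=0$ for all $j,l\ge0$, so $k_\Omega=1$ almost everywhere.

In general let $\Omega_R=\Omega\cap D(0,R)$, whose distance function is $\min(r(c),R-|c|)\le r(c)$. For fixed $z$, the set $\{c:z\in D_c\}$ is bounded by \eqref{growth}. For large $R$ the two distance functions agree on this open set, so $k_\Omega(z)=k_{\Omega_R}(z)$. Letting $R\to\infty$ through the integers, we are done.
\end{proof}

The next lemma will turn jets into holomorphic functions. It is a version for curves of \cite[Lemma 2.1]{HO26}. Given a jet $\f$ on $\Sigma$, write
$$\sigma(c)=\sum_{n=0}^\infty\frac{4^nr(c)^{2n+1}}{(2n+1)!}|f_n(c)|^2,\qquad T_c(w)=\sum_{n=0}^\infty\frac{f_n(c)}{n!}(w-c)^n .$$
A compact rectifiable simple arc $\Gamma\subset\Sigma$, not reduced to a point, will be called \emph{good} if $\int_\Gamma\sigma\,d\Hm^1<\infty$.

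\begin{lem}\label{arc}
Let $\Gamma$ be a good arc.
\begin{enumerate}
\item[(i)] For every $c\in\Gamma$, the series $T_c$ converges in $D_c$.
\item[(ii)] If $w\in D_c$ for all $c\in\Gamma$, then $T_c(w)$ does not depend on $c\in\Gamma$.
\item[(iii)] If the jet of $F\in\Hol(\Omega)$ agrees with $\f$ at one point of $\Gamma$, it does so on all of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma:[0,\ell]\to\Gamma$ be the arc length parametrization and $g_n=f_n\circ\gamma$. Then $g_n$ is Lipschitz and $g_n'=g_{n+1}\gamma'$ almost everywhere. Fix $c=\gamma(s_0)$ and $0<\rho<r(c)$. Let $J$ be an interval which is a neighborhood of $s_0$ in $[0,\ell]$ and on which $r\circ\gamma\ge\rho$. Since $(2n)!\le4^n(n!)^2$, the hypothesis gives $\|g_n\|_{L^2(J)}\lesssim\sqrt{n+1}\,n!\,\rho^{-n}$. Hence
$$\sup_J|g_n|\le|J|^{-1/2}\|g_n\|_{L^2(J)}+|J|^{1/2}\|g_{n+1}\|_{L^2(J)}\lesssim(n+1)^{3/2}n!\,\rho^{-n},$$
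which proves (i). If $|w-c|<\rho$, the same bound shows that
$$\frac d{ds}\sum_{n=0}^Ng_n(s)\frac{(w-\gamma(s))^n}{n!}=g_{N+1}(s)\frac{(w-\gamma(s))^N}{N!}\gamma'(s)$$
tends to zero uniformly for $s$ near $s_0$. So $T_{\gamma(s)}(w)$ is constant near $s_0$, and (ii) follows.

In (iii), the set of points $c\in\Gamma$ where the jets agree, that is, where $T_c=F$ on $D_c$, is closed by continuity. It is open by (ii), applied to short subarcs and to all $w$ near $c$.
\end{proof}

\section{The case of one diagonal}

We first show that no choice of weights allows one to drop a diagonal in \eqref{square}.

\begin{prop}\label{nogo}
Let $Q$ be an (AHS)-type sum carried by $(0,1)$ which is finite on $A^2(D)$. Then $Q(f)<\infty$ for some rational function with a pole in $D$, and no inequality $\|f\|^2\le CQ(f)$ holds on $A^2(D)$.
\end{prop}

\begin{proof}
Let $e_w(z)=1/(z-w)$, so that $|e_w^{(n)}(x)|=n!\,|x-w|^{-n-1}$. The points $\zeta_\pm=\frac12\pm\frac3{10}+\frac{3i}{10}$ lie outside $\overline D$. For real $x$ and $w=\frac12+it$ with $t\ge\frac9{20}$,
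$$\min_\pm|x-\zeta_\pm|^2\le(x-\tfrac12)^2+\tfrac{18}{100}\le|x-w|^2 .$$
Therefore $Q(e_w)\le Q(e_{\zeta_+})+Q(e_{\zeta_-})<\infty$. For $t=9/20$ the pole is in $D$. As $t\downarrow1/2$, we have $e_w\in A^2(D)$ and $\|e_w\|\to\infty$, while $Q(e_w)$ stays bounded.
\end{proof}

The obstruction disappears if one differentiates in a conformal coordinate. Let $\lsin$ be the lemniscatic sine, defined by $\lsin''=-2\lsin^3$, $\lsin(0)=0$, $\lsin'(0)=1$. Its first positive zero is $\varpi=2\int_0^1(1-t^4)^{-1/2}dt$. Set
$$v(x)=\lsin(\varpi x),\qquad Lf=(vf)' .$$
The following criterion is simply the formula for a strip, which is well known and also follows from Plancherel's theorem, transplanted to $D$.

\begin{prop}\label{lemniscate}
A function $f\in\mathcal C^\infty(0,1)$ extends to a function in $A^2(D)$ if and only if
$$\sum_{n=0}^\infty\frac1{(2n+1)!}\Big(\frac\pi{2\varpi}\Big)^{2n+1}\int_0^1|L^nf(x)|^2v(x)\,dx<\infty .$$
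In that case the sum equals $\int_D|f|^2dA$.
\end{prop}

\begin{proof}
For the strip $\Pi=\{|\Im z|<\pi/4\}$ we have $\Sigma=\R$ and $d\mu=2\,dt$. So \eqref{main} reads
\begin{equation}\label{strip}
\int_\Pi|g|^2dA=\sum_{n=0}^\infty\frac{(\pi/2)^{2n+1}}{(2n+1)!}\int_\R|g^{(n)}(t)|^2dt .
\end{equation}
If the series converges for some $g\in\mathcal C^\infty(\R)$, then by Lemma \ref{arc} the Taylor series of $g$ at the real points fit together to a holomorphic function on $\Pi$.

By the Schwarz-Christoffel formula, $s(z)=\lsin(\varpi(z-1/2))$ maps $D$ conformally onto $\D$. Hence $\varphi=\operatorname{artanh}s$ maps $D$ onto $\Pi$ and $(0,1)$ onto $\R$. On $(0,1)$, the classical identities $s'=\varpi\sqrt{1-s^4}$ and $v^2=(1-s^2)/(1+s^2)$ give $\varphi'=\varpi/v$. The relation $f=(g\circ\varphi)\varphi'$ defines a unitary map from $A^2(\Pi)$ onto $A^2(D)$, and a bijection from $\mathcal C^\infty(\R)$ onto $\mathcal C^\infty(0,1)$. By induction, $g^{(n)}\circ\varphi=\varpi^{-n-1}vL^nf$, and so
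$$\int_\R|g^{(n)}|^2dt=\varpi^{-2n-1}\int_0^1|L^nf|^2v\,dx .$$
It remains to insert this in \eqref{strip}.
\end{proof}

In view of \cite{HO21}, this is a test for reachability which involves only the interval.

\section{The case of the medial axis}

For a convex polygon, \eqref{main} is carried by the medial axis. We now show that both this set and the weights are forced. As in \cite{Gu}, we continue potentials from the sides into the polygon.

\begin{prop}\label{unique}
Let $\Omega$ be a bounded convex polygon, and let $E\subset\overline\Omega$ be a compact set of zero area with $\C\setminus E$ connected. Suppose that an (AHS)-type sum carried by $E$ satisfies $Q(f)=\|f\|^2$ for all polynomials $f$. Then
$$d\nu_n=\frac{4^n}{(2n+1)!}\,r^{2n+1}d\mu,\qquad n\ge0 .$$
\end{prop}

\begin{proof}
Testing on $z^n$ shows that $\nu_n$ is finite. We construct integrable functions $u_n$ on $\C$, vanishing outside $\overline\Omega$, such that
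\begin{equation}\label{tower}
\int Ru_n\,dA=\sum_{k\ge0}4^{-n-k}\int\Delta^kR\,d\nu_{n+k}
\end{equation}
for all polynomials $R$ in $z,\bar z$. By polarization, $u_0=\chi_\Omega$ will do. Given $u_n$, the measure $u_n\,dA-4^{-n}\nu_n$ annihilates the harmonic polynomials. Its convolution $u_{n+1}$ with $\frac1{2\pi}\log|z|$ therefore vanishes near infinity, and thus outside $\overline\Omega$. We have
\begin{equation}\label{poisson}
\Delta u_{n+1}=u_n-4^{-n}\nu_n .
\end{equation}
Since every polynomial in $z,\bar z$ is the Laplacian of another one, \eqref{tower} follows for $n+1$.

Let $V$ be a component of $\Omega\setminus E$. Join a point of $V$ to the exterior of $\overline\Omega$ by a path avoiding $E$ and the vertices. It first meets $\partial\Omega$ at a point $p\notin E$ interior to a side. Let $\ell$ be the signed distance to the line of this side, positive on $\Omega$, and let $B$ be a small disk about $p$. We claim that $u_n=\chi_{\{\ell>0\}}\ell^{2n}/(2n)!$ on the connected open set $V\cup B$. This is clear for $n=0$. If it holds for $n$, then by \eqref{poisson} the difference of the two sides for $n+1$ is harmonic on $V\cup B$. It vanishes on $B\setminus\overline\Omega$, and the claim follows.

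In particular $u_n\ge0$ almost everywhere. Taking $R=\Delta^n|f|^2$ in \eqref{tower}, we obtain
$$\frac{4^n}{(2n)!}\int_V\ell^{2n}|f^{(n)}|^2dA\le Q(f)=\|f\|^2,\qquad n\ge0 .$$
By Runge's theorem, the left hand side is still at most $\|f\|^2$ for $f(z)=1/(z-w)$, $w\notin\overline\Omega$. Suppose that $\ell(c)>r(c)$ at some $c\in V$. Then we can choose $w\notin\overline\Omega$ and $q>1$ with $\ell(z)\ge q|z-w|$ near $c$. Since $4^n(n!)^2\ge(2n)!$, the left hand side is $\gtrsim q^{2n}$, a contradiction. Hence $\ell=r$ on $V$.

Thus $u_n=\chi_\Omega\,r^{2n}/(2n)!$ almost everywhere. Comparing \eqref{poisson} with \eqref{parts}, in which we take $G\in\mathcal C^\infty(\C)$ and let $s\to0$, gives the result.
\end{proof}

The condition on $\C\setminus E$ cannot be omitted, since one may cut $\Omega$ into two convex polygons and add their formulas.

It is natural to expect that, for every convex domain, the part of $\mu$ lying outside $M$ could be moved to $M$, at least at the price of a constant. This is false.

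\begin{thm}\label{counter}
There is a bounded convex domain $\Omega$ for which no (AHS)-type sum $Q$ carried by $\overline M\cap\Omega$ and no constant $\Lambda$ satisfy
\begin{equation}\label{equiv}
\Lambda^{-1}\|f\|^2\le Q(f)\le\Lambda\|f\|^2,\qquad f\in A^2(\Omega).
\end{equation}
\end{thm}

The reason can be seen in a disk with a thin cap removed. Many maximal disks are needed to follow the circular arc, and all of them touch the chord at nearly the same point, which is then counted too often.

\begin{lem}\label{cap}
For $0<\gamma\le1$ there are $\eps_0(\gamma),b(\gamma)>0$ with the following property. Let $0<\eps<\eps_0(\gamma)$, and let $\Omega\subset D(0,3)$ be a convex domain containing $B=\D\cap\{\Re z<1-\eps\}$ and such that
$$\Re z<1-\eps,\qquad\Re(ze^{-i\theta})<1\qquad(z\in\Omega,\ |\theta|\le\gamma).$$
If \eqref{equiv} holds for a sum carried by $\overline M\cap\Omega$, then $\Lambda^2\ge b(\gamma)\eps^{-1/8}$.
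\end{lem}

\begin{proof}
All implicit constants depend only on $\gamma$, and $\eps$ is small in terms of $\gamma$. Put
$$I=[\gamma/3,2\gamma/3],\qquad C_1=\frac1{1-\cos(\gamma/6)},\qquad h=C_1^2\eps^2,\qquad\eta=\eps^{5/4},$$
and let $w_\theta=(1+2h)e^{i\theta}$ for $\theta\in I$, and $w'=1-\eps+h$. Take an $\eta$-net of $\partial\Omega$ with $O(1/\eta)$ points, and move each point by $\eta$ along an outer normal. We get a set $N$ at distance $\eta$ from $\Omega$, such that every point of $\partial\Omega$ is within $2\eta$ of $N$. We claim that for all $c\in M$ and $m\ge1$,
\begin{equation}\label{key}
\int_I\frac{d\theta}{|c-w_\theta|^m}\lesssim\frac{\eps^{1/8}}{|c-w'|^m}+\sum_{w\in N}\frac1{|c-w|^m}.
\end{equation}

Write $\rho=r(c)$, $c=|c|e^{i\phi}$ and $g(\theta)=1-\rho-|c|\cos(\theta-\phi)$. Since $D_c\subset\Omega$, we have $g\ge0$ on $[-\gamma,\gamma]$ and $g(0)\ge\eps$. Projecting on the direction $e^{i\theta}$ gives
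\begin{equation}\label{proj}
|c-w_\theta|\ge\rho+2h+g(\theta).
\end{equation}
There is also $w\in N$ with $|c-w|\le\rho+2\eta$. So \eqref{key} is clear if $g\ge2\eta$ on $I$.

Assume then that $g(\theta_0)<2\eta$ for some $\theta_0\in I$. Let us locate $c$. We have
$$\eps/2\le g(0)-g(\theta_0)=2|c|\sin(\theta_0/2)\sin(\phi-\theta_0/2).$$
Hence $|c|\ge\eps/4$, and we may take $\phi\in(\theta_0/2,\theta_0/2+\pi)$. If $\phi>\gamma$, then
$$2\eta>g(\theta_0)-g(\gamma)=2|c|\sin\frac{\gamma-\theta_0}2\,\sin\Big(\phi-\frac{\gamma+\theta_0}2\Big)\ge\frac\eps2\sin^2\frac\gamma6,$$
which is impossible for small $\eps$. So $\gamma/6\le\phi\le\gamma$. Then $1-\rho-|c|=g(\phi)\ge0$, so that $D_c\subset\D\cap\Omega=B$. The points of $\partial\Omega$ nearest to $c$ therefore lie on $\partial B$. There are at least two of them, and at most one is on the unit circle because $c\ne0$. Consequently $D_c$ is tangent to the chord, that is, $g(0)=\eps$. It follows that $|c|(1-\cos\phi)=g(0)-g(\phi)\le\eps$, whence $|c|\le C_1\eps$ and $1/2\le\rho\le1$. Moreover,
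\begin{equation}\label{chord}
|c-w'|=\sqrt{(\rho+h)^2+(\Im c)^2}\le\rho+2h .
\end{equation}

If $m\le1/\eta$, then $|c-w_\theta|^{-m}\le\rho^{-m}\le(1+4\eta)^m|c-w|^{-m}\le e^4|c-w|^{-m}$, and \eqref{key} holds. If $m>1/\eta$, we use $g(\theta)\ge|c|(1-\cos(\theta-\phi))\gtrsim\eps(\theta-\phi)^2$ on $I$. By \eqref{proj}, \eqref{chord} and Bernoulli's inequality,
$$\int_I\frac{|c-w'|^m}{|c-w_\theta|^m}\,d\theta\le\int_I\frac{d\theta}{1+mg(\theta)/2}\lesssim(m\eps)^{-1/2}\le\eps^{1/8}.$$
This proves \eqref{key}, which extends to $c\in\overline M\cap\Omega$ by continuity.

Now let $f_w(z)=(z-w)^{-2}$, so that $|f_w^{(n)}(c)|^2=((n+1)!)^2|c-w|^{-2n-4}$. Take $m=2n+4$ in \eqref{key}, integrate against $((n+1)!)^2d\nu_n$ and sum over $n$:
$$\int_IQ(f_{w_\theta})\,d\theta\lesssim\eps^{1/8}Q(f_{w'})+\sum_{w\in N}Q(f_w).$$
For $w\notin\overline\Omega$ we have $\|f_w\|^2\le\pi\dist(w,\Omega)^{-2}$. On the other hand $\|f_{w_\theta}\|^2\gtrsim h^{-2}$, since $D((1-h)e^{i\theta},h)\subset B$. So \eqref{equiv} gives
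$$\Lambda^{-1}h^{-2}\lesssim\Lambda(\eps^{1/8}h^{-2}+\eta^{-3}).$$
As $h^2\eta^{-3}=C_1^4\eps^{1/4}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\ge1$ let $v_k=e^{i/k}$ and $\delta_k=1-\sup_{j\ne k}\Re(v_j\bar v_k)\in(0,1)$. Put $\gamma_k=\delta_k/2$, and choose $0<\eps_k<\min(\delta_k,\eps_0(\gamma_k))$ with $b(\gamma_k)\eps_k^{-1/8}\ge k$. Let $\Omega_0$ be the convex hull of the disks $D(v_j,1)$, and let $\Omega$ be the interior of
$$\Omega_0\cap\bigcap_{k\ge1}\{z:\Re(z\bar v_k)<2-\eps_k\}.$$
The $k$-th half-plane contains every $D(v_j,1)$ with $j\ne k$. Also $\Re((v_j-v_k)\bar v_ke^{-i\theta})\le0$ for all $j$ and $|\theta|\le\gamma_k$. Hence the image of $\Omega$ under the rigid motion $z\mapsto(z-v_k)\bar v_k$ satisfies the hypotheses of Lemma \ref{cap} with $\gamma_k$ and $\eps_k$. So \eqref{equiv} would force $\Lambda^2\ge k$ for every $k$.
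\end{proof}

\section{Recovering the function from the skeleton}

We can now complete the proof of the main result, which we recall.

\begin{thm}\label{mainthm}
Let $\Omega$ be a convex domain which is neither $\C$ nor a half-plane. Then \eqref{main} holds for every $f\in\Hol(\Omega)$, and every jet $\f$ on $\Sigma$ with $H_\Omega(\f)<\infty$ is the jet of a unique function in $A^2(\Omega)$.
\end{thm}

We will push the points of $\Omega$ into the medial axis in the direction of increasing $r$. This idea is used by Lieutier \cite{Li} to study the topology of $M$. Here the concavity of $r$ allows us to work with Moreau's proximal map \cite{Mo}.

Extend $r$ to $\C$ as the infimum of the signed distances to the supporting lines of $\Omega$. It is concave, $1$-Lipschitz, and positive exactly on $\Omega$. At $c\in\Omega$, its superdifferential $\partial r(c)$ is the convex hull of the unit vectors $(c-\zeta)/r(c)$, where $\zeta$ runs through the nearest boundary points. Thus $M$ is the set of points of $\Omega$ where $r$ is not differentiable. Since $r$ is harmonic on $\Omega\setminus\Sigma$, we have indeed $M\subset\Sigma$.

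For $t>0$, let $\pi(p,t)$ be the point $c$ maximizing $r(c)-|c-p|^2/(2t)$, and let $\pi(p,0)=p$. This is the unique $c$ of the form
$$c=p+t\lambda,\qquad\lambda\in\partial r(c).$$
It belongs to $\Omega$ when $p$ does, since $r(c)\ge r(p)$. The map $\pi(\cdot,t)$ is $1$-Lipschitz by monotonicity of $\partial r$. As $c=\pi(p+(t-t')\lambda,t')$, we get
$$|\pi(p,t)-\pi(p',t')|\le|p-p'|+|t-t'| .$$
Consider the open set
$$U=\{(p,t)\in\Omega\times(0,\infty):|\pi(p,t)-p|<t\}.$$

\begin{lem}\label{prox}
The set $U$ is connected and $\pi(U)\subset M$. For each $p\in\Omega$ there is $a(p)\in[0,\infty)$ such that $(p,t)\in U$ if and only if $t>a(p)$, and
\begin{equation}\label{ray}
|\pi(p,s)-p|=s,\qquad r(\pi(p,s))=r(p)+s,\qquad0\le s\le a(p).
\end{equation}
If $a(p)>0$ and $p^*=\pi(p,a(p))$, then $r$ is differentiable on $[p,p^*)$ with constant gradient $(p^*-p)/a(p)$.
\end{lem}

\begin{proof}
Let $t>0$ and $c=\pi(p,t)=p+t\lambda$. If $|\lambda|<1$, then $\partial r(c)$ is not a single unit vector, so $c\in M$.

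If $|\lambda|=1$, then $\lambda$ is an extreme point of $\partial r(c)$, so $\zeta=c-r(c)\lambda$ is a boundary point nearest to $c$. As $p\in\Omega$, it lies on the open segment $(\zeta,c)$. Each point of this segment has $\zeta$ as its only nearest boundary point, so $\nabla r=\lambda$ there. Hence $\pi(p,s)=p+s\lambda$ and $r(\pi(p,s))=r(p)+s$ for $0\le s\le t$. Thus the $t\ge0$ with $|\pi(p,t)-p|=t$ form a closed interval starting at $0$, which is bounded by \eqref{growth}. We call it $[0,a(p)]$.

Finally, $U$ is open and projects onto the connected set $\Omega$ with connected fibers, so it is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Formula \eqref{main} was proved in Section 2, and uniqueness is clear. Let $\f$ be a jet with $H_\Omega(\f)=\int_\Sigma\sigma\,d\mu<\infty$. By \eqref{main}, it is enough to find $F\in\Hol(\Omega)$ whose jet on $\Sigma$ is $\f$.

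Let $K\subset\Sigma$ be the closure of $\pi(U)$ in $\Omega$, and let $W=\Omega\setminus K$. Letting $t\downarrow a(p)$, we see that $p^*=\pi(p,a(p))\in K$ for every $p\in\Omega$.

\medskip
\emph{Step 1: $\mu$-almost every point of $W$ is joined to $K$ by a good segment.}
For $p\in W$ we have $a(p)\ge\dist(p,K)>0$. Concavity and the inequality $r(w)\ge r(p^*)-|w-p^*|$ give
$$-\frac{|w-p|^2}{2a(p)}\le r(w)-r(p)-\nabla r(p)\cdot(w-p)\le0,\qquad w\in\C .$$
Hence $\nabla r$ is a locally Lipschitz map from $W$ to the unit circle. Almost everywhere in $W$, the Hessian of $r$ is symmetric, nonpositive, and annihilates $\nabla r$. Its norm is therefore $-\Delta r$, which is the density of $\mu$ on $W$. With $W_\lambda=\{p\in W:\nabla r(p)=\lambda\}$, the coarea formula gives
$$\int_W\psi\,d\mu=\int_{|\lambda|=1}\int_{W_\lambda}\psi\,d\Hm^1\,|d\lambda|$$
for all Borel functions $\psi:W\to[0,\infty]$.

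Take $\psi=\sigma$ on $\Sigma$ and $\psi=+\infty$ elsewhere. The inner integral is then finite for $\lambda$ outside a null set $Z$. By the same formula, $\mu(\bigcup_{\lambda\in Z}W_\lambda)=0$. Let $p\in W_\lambda$ with $\lambda\notin Z$, and let $p'$ be the first point of $K$ on $[p,p^*]$. By Lemma \ref{prox}, $[p,p')\subset W_\lambda$. Almost every point of $[p,p']$ is thus in $\Sigma$, which is closed in $\Omega$. So $[p,p']\subset\Sigma$, and this segment is good.

\medskip
\emph{Step 2: if $J\subset U$ is a compact segment, any two distinct points of $\pi(J)$ are joined by a good arc in $\pi(J)$.}
By compactness there is $\delta>0$ such that, for each $c\in\pi(J)$, the set $\partial r(c)$ contains a vector $\lambda$ with $|\lambda|\le1-\delta$. It also contains a unit vector $\lambda'$. We average the inequality $r(c+w)\le r(c)+\min(\lambda\cdot w,\lambda'\cdot w)$ over a small circle $|w|=\eps$. Jensen's formula gives
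$$\frac1{2\pi}\int_0^\eps\frac{\mu(D(c,s))}s\,ds=r(c)-\frac1{2\pi}\int_0^{2\pi}r(c+\eps e^{i\theta})\,d\theta\ge\frac{|\lambda-\lambda'|\,\eps}\pi\ge\frac{\delta\eps}\pi .$$
Hence $\limsup_{s\to0}\mu(D(c,s))/(2s)\ge\delta$ for all $c\in\pi(J)$. A Radon measure with this property at every point of a Borel set dominates $\delta\Hm^1$ on that set \cite[Theorem 2.56]{AFP}. So $\int_{\pi(J)}\sigma\,d\Hm^1<\infty$. Since $\pi(J)$ is the trace of a Lipschitz path, any two of its points are joined in it by a rectifiable simple arc, and this arc is good.

\medskip
\emph{Step 3: $T_c$ converges in $D_c$ for every $c\in\pi(U)$.}
By Lemma \ref{arc}(i) it suffices to put $c$ on a good arc. The open connected set $U$ is polygonally connected. By Step 2, any two distinct points of $\pi(U)$ are therefore linked by a finite chain of good arcs. This settles the matter unless $\pi(U)=\{c\}$. In that case $K=\{c\}$, and $r(p)=r(c)-|p-c|$ on $\Omega$ by \eqref{ray}. Then $\mu(W)>0$, and Step 1 provides a good segment ending at $c$.

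\medskip
\emph{Step 4: construction of $F$.}
Say that $t$ is \emph{suitable} for $z\in\Omega$ if $(z,t)\in U$ and $z\in D_{\pi(z,s)}$ for all $s\in[0,t]$. By \eqref{ray} and continuity, the suitable $t$ form a nonempty interval with left endpoint $a(z)$. Define
$$F(z)=T_{\pi(z,t)}(z),\qquad t\text{ suitable for }z .$$
By Step 2 with $J=\{z\}\times[t,t']$ and Lemma \ref{arc}(ii), this does not depend on $t$.

Fix $z$ and a suitable $t$. If $z'$ is close enough to $z$, then $t$ is suitable for $z'$, the segment $J=[z,z']\times\{t\}$ lies in $U$, and $z'\in D_c$ for all $c\in\pi(J)$. By Step 2 and Lemma \ref{arc}(ii) again,
$$F(z')=T_{\pi(z',t)}(z')=T_{\pi(z,t)}(z').$$
Hence $F$ is holomorphic in $\Omega$, and it coincides with $T_{\pi(z,t)}$ on $D_{\pi(z,t)}$.

So the jet of $F$ agrees with $\f$ at a point of $\pi(U)$. By Lemma \ref{arc}(iii) and the chains of Step 3 they agree on $\pi(U)$, and by continuity on $K$. By Step 1 and Lemma \ref{arc}(iii) they then agree $\mu$-almost everywhere in $W$. A set of full $\mu$-measure is dense in $\Sigma$, so they agree on $\Sigma$.
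\end{proof}

We finish by removing convexity, at the cost of choosing a triangulation. Adding the formulas of the pieces of a convex tiling gives an identity, as it does for mother bodies \cite{GS}. It does not give the extension property, because the data in different tiles are unrelated. We therefore use overlapping pieces whose medial axes meet.

\begin{cor}\label{alldomains}
Let $\Omega\subsetneq\C$ be a domain. There is a locally finite family of triangles and convex quadrilaterals $P_e\subset\Omega$ with the following property. A jet $\f$ on the union of their medial axes is the jet of a function $f\in A^2(\Omega)$ if and only if $\sum_eH_{P_e}(\f)<\infty$, and then
$$\int_\Omega|f|^2dA=\frac13\sum_eH_{P_e}(\f).$$
If $\Omega$ is bounded and $\partial\Omega$ consists of finitely many disjoint polygonal Jordan curves, the family can be taken finite.
\end{cor}

\begin{proof}
We need a locally finite edge-to-edge triangulation of $\Omega$ with no obtuse angle. For a polygonal region, holes being allowed, a finite one exists by \cite{BMR}. In general we use a standard quadtree construction. Consider the maximal dyadic squares whose distance to $\C\setminus\Omega$ is at least twice their side. By maximality, every point of such a square of side $\ell$ is at distance less than $8\ell$ from $\C\setminus\Omega$. So the family is locally finite in $\Omega$, and the sides of touching squares have ratio at most $2$. Join the center of each square to its corners, and to those midpoints of its sides which are corners of neighbors. This triangulates $\Omega$ by right triangles.

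For each edge $e$, let $P_e$ be the interior of the union of the one or two closed triangles having $e$ as a side. It is convex, since no angle of the triangles is obtuse. Each open triangle lies in exactly three of the $P_e$, so the formula follows from \eqref{main}.

Conversely, if the sum is finite, Theorem \ref{mainthm} gives functions $F_e\in A^2(P_e)$ with jet $\f$ on the medial axis of $P_e$. Let $T$ be an open triangle with side $e$. Its inscribed disk lies in $P_e$ and touches the two other sides of $T$, which belong to $\partial P_e$. So the incenter of $T$ is on the medial axis of $P_e$, for each of the three sides $e$. The three functions $F_e$ have the same Taylor series at this point, and hence agree on $T$.

For $e\ne e'$, the set $P_e\cap P_{e'}$ is empty or is one such triangle. The $F_e$ therefore define a square integrable holomorphic function on $\Omega$ minus the vertices. These form a discrete set, and isolated singularities are removable for square integrable holomorphic functions.
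\end{proof}

\end{document}
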